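# Intermediate State Lifetime of Boron Vacancy Spin Defects in Hexagonal Boron Nitride from Weak Light and Synchronous Spin Inversion

Claude

*Autonomous unpublished manuscript*

## Abstract

The intermediate state (IS) of the boron vacancy in hexagonal boron nitride controls spin initialization and readout. Its lifetime $T$ has been measured directly only under intense excitation, which heats the sample. Here we show theoretically that intense light is unnecessary. Microwave inversions synchronized with weak laser pulses accumulate the return time from the IS in the ground-state spin polarization. In the weak-light limit of the standard rate model, this is faster than every all-optical protocol of equal peak intensity by a factor of about $10^{-3}(T_m/T)^2$, where $T_m$ is the spin storage time. For inversion losses of 1% to 0.1%, the predicted factor is 37 to 230 at room temperature and $10^2$ to $10^4$ at 4 K. With ideal inversions, the weak-light standard error is within a factor 1.3 of a bound covering all laser waveforms and microwave controls. We also derive a calibration-free null condition for $T$ and a test for the disputed direct decay channel.

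## Introduction

The negatively charged boron vacancy $V_B^-$ brings optically detected magnetic resonance (ODMR) into a van der Waals crystal (*1*). Its optical cycle passes through a dark IS, whose lifetime limits the photon rate and sets the timing of pulsed sensing. This lifetime was first inferred from fits of rate models (*2–5*). The fits disagree on whether the excited state also decays directly to the ground state, and a comparison of both options was inconclusive (*4*). A recent wavefunction calculation gives about 340 ns, an order of magnitude above experiment (*6*).

Konrad et al. (*7*) obtained a direct value, 24.0(3) ns at room temperature, by the photoluminescence (PL) recovery method known from diamond (*8, 9*). They identified near-saturating light and steep laser edges as requirements. In their cryostat, full power heated the sample by an estimated 180 K. At reduced power and with slower edges, the signal was hard to resolve above 175 K, and the low-temperature value of 56 ns remained a lower bound. They also observed the IS decay through the delay of one microwave pulse per optical cycle, which is the closest precursor of the present scheme.

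In these methods, as in transient-state spectroscopy with modulated light (*10*), the signal is the population shelved at one instant. For a peak excitation rate $K$, it is of order $KT$. In this work, we raise the signal to order $\min(1,KT_m)$, where $T_m$ can approach the spin-lattice time $T_1$. We use two established ideas: synchronous accumulation of spin polarization (*11, 12*), and detection of short-lived intermediates through the polarization of their products (*13*). To our knowledge, the resulting lifetime measurement, its precision bounds and the null condition are new. All results are analytical, and the derivations are given in the Supplementary Text.

## Results

### Rate Model of the Optical Cycle

The model contains a triplet ground state (GS), a triplet excited state (ES) and one IS (*4, 7*). Light excites all GS sublevels at a spin-conserving rate $k(t)$, with $0\le k\le K$. The ES lifetimes are $\tau_0$ for $m_s=0$ and $\tau_1<\tau_0$ for $m_s=\pm1$. The corresponding probabilities of decaying into the IS are $y_0$ and $y_1$. The IS returns to $m_s=0$ with probability $\beta>1/3$, and otherwise equally to $m_s=\pm1$. GS polarization relaxes at the rate $w=1/T_1$. Microwaves act only on the GS.

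For the precision bounds we take $y_0=y_1=1$, as in (*4, 7*). We also neglect the short delay in the ES, so that $\tau_0$ and $\tau_1$ only set the brightness. Neither simplification is used for the null condition below.

Starting from thermal equilibrium, the IS population $s$, the return flux $j$ and the detected photon rate $\lambda$ obey (Section S1)

$$s'=k(1-s)-j,\qquad j=s/T,\qquad \lambda=qk\,(1-s+c\zeta),\tag{1}$$

$$\zeta(t)=\int_0^t j(\xi)\,E(\xi,t)\left[f(\xi,t)-\tfrac13\right]d\xi,\qquad E(\xi,t)=e^{-\int_\xi^t(k+w)}.\tag{2}$$

A prime denotes a time derivative, and $q$ is a detection factor. The function $f(\xi,t)\in[0,1]$ is the probability that the spin control takes $m_s=0$ at time $\xi$ to $m_s=0$ at time $t$. The contrast parameter is

$$c=P\,\frac{\tau_0-\tau_1}{\bar\tau},\qquad P=\frac{3\beta-1}{2},\qquad \bar\tau=\frac{\tau_0+2\tau_1}{3}.$$

At room temperature, $c=0.57$.

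We write $\partial=T\,\partial/\partial T$, with all other parameters and the pulse sequence fixed. Protocols are compared by their shot-noise Fisher information per unit time,

$$I=\left\langle(\partial\lambda)^2/\lambda\right\rangle,\tag{3}$$

where the brackets denote a long-time average. After an acquisition time $t$, an unbiased estimate of $T$ has a relative standard error of at least $(It)^{-1/2}$.

### Limit of Photoluminescence Recovery

Without microwaves, every laser waveform satisfies (Section S1)

$$I\le I_{\rm opt}=qK\left(1+\tfrac{2c}{3}\right)^2(KT)^2.\tag{4}$$

This allows arbitrarily steep edges, time-tagged photons and perfect knowledge of all other parameters. Lowering the peak intensity tenfold raises the bound on the acquisition time a thousandfold.

A few microwave pulses do not change this scaling. For short pulses at times $t_i$, let $M=\sup_t\sum_{t_i\le t}E(t_i,t)$, which counts the pulses within one spin memory time. Then

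$$I\le qK\,\frac{(1+2c/3+cM)^2}{1-c/3}\,(KT)^2.\tag{5}$$

A sequence with one pulse per cycle and 95% reinitialization has $M\le1/0.95$. At room temperature it can therefore reach at most $2.6\,I_{\rm opt}$. A large gain needs many pulses before the spin is reset.

### Accumulation of the Return Time in the Spin Polarization

We repeat the following cycle of duration $2\ell$ and record only the mean count rate $S$.

1. Illuminate at the rate $K$ for a time $\ell$, then leave the sample dark for a time $\ell$.
2. Invert the $0\leftrightarrow-1$ transition at a delay $\theta$ after the light is switched off.
3. Invert it again at the end of the dark period.

Each inversion is short and multiplies the population difference by $-(1-\varepsilon)$, where $\varepsilon$ is its loss.

A spin already in the GS at the first inversion is flipped twice and restored. A spin that leaves the IS between the inversions is flipped once. Its state thus records whether it returned early or late. Later cycles preserve this record, so the few spins shelved in each cycle add up to a large polarization.

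The fraction of returning spins that arrive between the inversions is

$$F(\theta)=\frac{T}{\ell}\,\frac{e^{-\theta/T}-e^{-\ell/T}}{1+e^{-\ell/T}}.\tag{6}$$

With the mean excitation rate $\bar k=K/2$, define

$$\frac1{T_m}=\frac1{T_1}+\frac{\varepsilon}{\ell},\qquad a=\frac{\bar kT_m}{1+\bar kT_m},\qquad a_0=\frac{\bar kT_1}{1+\bar kT_1}.$$

The stationary signal and its information rate are (Section S2)

$$S=q\bar k\,b,\qquad b=1+\frac{ca_0}{6}+ca\left(\tfrac12-F\right),\qquad I_{\rm sync}=qK\,\frac{(ca\,\partial F)^2}{2b}.\tag{7}$$

At fixed $\ell/T$, the relative corrections are of order $\delta=2\ell(\bar k+1/T_m)$, the polarization lost per cycle. A good working point is $\theta=0$ and $\ell=3T$, where $F=0.302$ and $\partial F=0.211$.

Throughout the range $1/T_m\ll K\ll1/T$, we have $a\approx1$. Each detected photon then carries an information of about 0.01, **independent of the laser intensity**. For all-optical protocols, the information per photon falls at least as fast as $(KT)^2$.

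Dividing Eq. 7 by Eq. 4 gives the minimum speed-up over all-optical protocols:

$$G=\frac{I_{\rm sync}}{I_{\rm opt}}=\frac{(c\,\partial F)^2}{8\,b\,(1+2c/3)^2\,(1+\bar kT_m)^2}\left(\frac{T_m}{T}\right)^2.\tag{8}$$

At room temperature and weak light, $G=9.5\times10^{-4}(T_m/T)^2$. This exceeds one for $T_m\gtrsim0.8$ μs. Table 1 lists further values.

**Table 1. Predicted speed-up $G$ from Eq. 8.** The two finite rates are 1% and 0.1% of the full excitation rate in (*7*).

| Temperature | $\varepsilon$ | $T_m$ | $K=0.27\ \mu\mathrm{s}^{-1}$ | $K=0.027\ \mu\mathrm{s}^{-1}$ | $K\to0$ |
|---|---|---|---|---|---|
| 300 K | 1% | 4.8 μs | 12 | 32 | 37 |
| 300 K | 0.1% | 12 μs | 30 | 160 | 230 |
| 300 K | 0 | 14 μs | 34 | 220 | 320 |
| 4 K | 1% | 17 μs | 8 | 63 | 110 |
| 4 K | 0.1% | 160 μs | 16 | 830 | $1.0\times10^4$ |
| 4 K | 0 | 4.7 ms | 17 | 1600 | $8.5\times10^6$ |

Neither the light nor the inversions need to be abrupt. Linear laser ramps of 13.6 ns, the rise time of the cryogenic setup in (*7*), multiply the exponential amplitude in Eq. 6 by 0.76 for $T=24$ ns. If the inversion is spread sinusoidally over the entire half-period, $\partial F$ is replaced by $1/\pi^2$, which costs a factor of about 4.4 in time (Section S2).

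### Limit for Arbitrary Laser and Microwave Control

More elaborate sequences can add only a small factor. Let $Y=KT_1$. Every laser waveform, combined with any coherent control and dephasing of the GS triplet, satisfies (Section S3)

$$I\le\frac{qKc^2}{16\left[1-\frac{cY}{3(1+Y)}\right]}\ \max_{0\le D\le1}\,(1-D)\left(\frac{DY}{1+DY}\right)^2\,\bigl[1+O(T/T_1)\bigr].\tag{9}$$

The error term is uniform over all protocols for bounded $Y$. At room temperature, $T/T_1=0.0017$.

For $Y\to0$, the bound becomes $qKc^2Y^2/108$. Equation 7 with ideal inversions gives $qKc^2Y^2/179$. The square-wave sequence with a time-averaging detector thus reaches 60% of the bound, so its standard error is within a factor 1.3 of the best possible. For any fixed $Y$, this factor is below 2.1 with the room-temperature value of $c$.

### Lifetime without Calibration

In a real ensemble, the intensity and the inversion error vary between defects, and there is background PL. A null measurement removes these unknowns. We now use the full model, including the ES dynamics and arbitrary $y_0$ and $y_1$.

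The laser pulse may have any shape and strength. The microwave pulses may have any duration and error, provided they lie in the dark period and do not overlap. Each is given a random carrier phase. Two sequences are compared:

- In the first, the delay is fixed at $\theta$.
- In the second, the delay is drawn independently in each cycle. It equals $\theta-\Delta$ with probability $r$ and $\theta+\Delta$ otherwise.

The two mean count rates coincide when (Section S4)

$$\frac1T=\frac1{T_1}+\frac1\Delta\,\ln\frac{1-r}{r}.\tag{10}$$

The only omitted terms come from population still in the ES at the shortest delay. They decay with the ES lifetimes, by a factor below $10^{-4}$ after 12 ns at room temperature.

Equation 10 holds for each defect separately, so it holds for any ensemble with common $T$ and $T_1$. The beam profile, hyperfine detunings, branching ratios and delay-independent background all drop out. Both sequences also deposit the same optical and microwave energy.

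For delays $0$, $1.5T$ and $3T$ in the model of Eq. 1, the null method takes about 40 times longer than the calibrated measurement of Eq. 7. It retains the factor $(T_m/T)^2$.

### Influence of a Direct Decay Channel

A direct, spin-conserving decay of the ES makes $y_0<y_1<1$ (*3, 5*). All-optical information is then still at most of order $qK(KT)^2$, while the accumulated signal is still of order $KT_m$ at weak light (Section S5). The scaling of the gain is therefore the same in both models.

The sequence can also tell the models apart. Let $S_{\rm ref}$ be the count rate when the inversions are replaced by pulses that equalize the two populations. For $KT_1\ll1$ and a period much shorter than $T_m$,

$$S-S_{\rm ref}=qc\,\bar y\,\bar k^2T_m\,(F_0-F),\qquad F_0=\frac12+\frac{y_1-y_0}{6\bar yP},\qquad \bar y=\frac{y_0+2y_1}{3}.\tag{11}$$

The zero crossing is independent of intensity, storage time and background. Without direct decay, $F_0=1/2$. The rates of Lee et al. (*5*) give $y_0\lesssim0.06$ and $y_1=0.60$, so $F_0>0.7$ for any $0<P\le1$.

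For short laser pulses and a long dark period, $F=e^{-\theta/T}$. The first model then predicts a sign change at $T\ln2=16.6$ ns. The second excludes a sign change later than 9 ns. This gap is much larger than the neglected ES delay of about 1 ns.

## Discussion

The need for intense light found in (*7*) applies to every all-optical protocol and to conventional pulsed ODMR. Synchronous inversion lowers the excitation rate needed for a signal of order one from $1/T$ to $1/T_m$. It also removes the need for time-resolved detection. With ideal inversions, Eq. 9 leaves only a small constant factor for further improvement by control of the electron spin.

The gain is largest at low temperature, where $T_1$ is long and laser heating has obscured the lifetime. Take 4 K, $K=0.027\ \mu\mathrm{s}^{-1}$ and $\varepsilon=0.1\%$. A precision of 1% is then predicted after about 3.5 min with calibration, or about 2.5 h with the null method. Any all-optical protocol needs at least 47 h, even with perfect calibration.

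These predictions have not been tested, and we report no new measured lifetime. Three limitations apply.

1. The comparison is at equal *peak* intensity, as is appropriate for fast local heating or wide-field illumination. If only the mean power is limited, rare intense pulses remain an alternative.
2. Microwave heating is not modeled.
3. We know of no demonstration of $\varepsilon\le1\%$ across the full $V_B^-$ hyperfine line.

Regarding the last point, frequency-swept pulses have been applied to this defect (*14*), and its microwave-dressed states persist for microseconds (*15*). As a rough estimate that ignores dephasing and the ends of the sweep, the Landau–Zener formula gives $\varepsilon\approx0.3\%$ for a 100 MHz Rabi frequency and a 600 MHz sweep in 40 ns. Such a sweep is not short compared with $T$, so it would also incur part of the slow-inversion cost given above.

## Materials and Methods

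### Statistical model

Photon counts are treated as Poissonian, since each defect yields only about $10^{-6}$ detected photons per excitation. The information bounds refer to identical, independent defects and to sequences without feedback. Nuclear spins enter as static detunings and dephasing, not as a memory.

### Parameters

At room temperature we use $T=24$ ns, $T_1=14$ μs, $\tau_0=1.22$ ns, $\tau_1=0.53$ ns and $\beta=0.75$. The full excitation rate is $27\ \mu\mathrm{s}^{-1}$ (*7*).

At 4 K we combine $T=56$ ns (*7*) with $T_1=4.7$ ms, $\tau_0=4.46$ ns, $\tau_1=1.50$ ns and $\beta=0.71$ from a different sample (*4*). This gives $c=0.67$.

Absolute times use the estimates adopted in (*7*): $2\times10^5$ defects, 1% collection efficiency and a radiative rate of $9.1\times10^4\ \mathrm{s}^{-1}$. Their product with $\bar\tau$ gives $q=0.45$ at 4 K. No experiments or simulations were performed.

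## Supplementary Text

### S1. Signal formula and recovery bounds (Eqs. 1, 2, 4 and 5)

With $Z=|0\rangle\langle0|-\mathbb 1/3$, the GS density matrix obeys

$$\rho'=-k\rho+j\left(\tfrac{\mathbb 1}{3}+PZ\right)-w\left(\rho-\tfrac{\mathbb 1}{3}\,{\rm tr}\rho\right)+\mathcal L_t\rho .$$

Here $\mathcal L_t$ describes control and dephasing, and its propagator $\Phi_{t,\xi}$ preserves the identity. Hence

$$\rho(t)=(1-s)\tfrac{\mathbb 1}{3}+P\int_0^t jE\,\Phi_{t,\xi}(Z)\,d\xi .$$

Inserting this into $\lambda=qk[\tau_0\rho_{00}+\tau_1({\rm tr}\rho-\rho_{00})]/\bar\tau$ gives Eqs. 1 and 2.

Let $\sigma=KT/(1+KT)$. Equation 1 gives $0\le s\le\sigma$ and

$$(\partial s)'=-(k+1/T)\,\partial s+s/T,$$

so $0\le\partial s\le\sigma$. Define $u=\int_0^t jE\,d\xi$ and $v=u+s$. Then

$$v'=k-(k+w)v+ws,\qquad(\partial v)'=-(k+w)\,\partial v+w\,\partial s.\tag{S1}$$

It follows that $v\le1$ and $0\le\partial v\le\sigma$, and therefore $|\partial u|\le\sigma$.

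The state $m_s=0$ is stationary between pulses. Thus $f(\xi,t)$ equals 1 after the last pulse and jumps only at the times $t_i$, by amounts $f_i$ with $|f_i|\le1$. Consequently,

$$\zeta(t)=\tfrac23u(t)+\sum_{t_i\le t}f_i\,E(t_i,t)\,u(t_i),\qquad|\partial\lambda|\le qk\sigma\left(1+\tfrac{2c}3+cM\right).$$

Without pulses, $\zeta\ge0$ and $\lambda\ge qk(1-\sigma)$. With pulses, $\zeta\ge-u/3\ge-(1-s)/3$, so $\lambda\ge qk(1-\sigma)(1-c/3)$. Since $\sigma^2/(1-\sigma)\le(KT)^2$, Eqs. 4 and 5 follow.

### S2. Stationary signal under synchronous inversion (Eqs. 6 and 7)

Let $p(t)=e^{-t/T}/T$ for $t\ge0$, and let $*$ denote convolution. Then $j=p*[k(1-s)]$. The kernel $\partial p=p*p-p$ has positive and negative parts of area $1/e$ each. With the bounds of Section S1,

$$|j-p*k|\le K^2T,\qquad|\partial j-\partial p*k|\le(1+1/e)K^2T.\tag{S2}$$

For the square wave, $p*k=Ke^{-t/T}/(1+e^{-\ell/T})$ at a time $t$ into the dark period. Its integral over one period is $K\ell$. Integrating from $\theta$ to $\ell$ gives Eq. 6.

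In the basis $(0,-1,+1)$,

$$Z=\tfrac12\,{\rm diag}(1,-1,0)+\tfrac16\,{\rm diag}(1,1,-2).$$

Only the first term is inverted. Thus $\zeta=d/2+u/6$, where $d$ evolves like $u$ but is multiplied by $-(1-\varepsilon)$ at each inversion.

Let $n=-1$ between the two inversions and $n=+1$ otherwise. Summing over earlier cycles gives, for $t$ within a laser pulse,

$$d(t)=\frac{\int_{t-2\ell}^t n\,j\,\tilde E\,d\xi}{1-(1-\varepsilon)^2e^{-(K+2w)\ell}}.$$

Here $\tilde E$ is $E$ multiplied by $1-\varepsilon$ for each intervening inversion. It is independent of $T$ and lies in $[1-\delta,1]$. The denominator is $\delta[1+O(\delta)]$, and $K\ell/\delta=a$. With Eq. S2,

$$d=a\,[1-2F+O(\delta)],\qquad\partial d=a\,[-2\,\partial F+O(\delta)].$$

Setting $n=1$ and $\varepsilon=0$ in the same argument gives $u=a_0[1+O(\delta)]$ and $\partial u=O(K\ell)=O(a\delta)$. Both $s$ and $\partial s$ are also $O(a\delta)$. Averaging Eq. 1 over a cycle and using $I_{\rm sync}=(\partial S)^2/S$ gives Eq. 7.

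At $\theta=0$, with $\chi=\ell/2T$,

$$F=\frac{\tanh\chi}{2\chi},\qquad\partial F=\frac12\left(\frac{\tanh\chi}{\chi}-{\rm sech}^2\chi\right).$$

The quoted values correspond to $\chi=3/2$.

*Slow laser edges.* Linear ramps convolve $k$ with a box of width $t_r$. For delays counted from the end of the ramp, this multiplies the dark-period flux by $(T/t_r)(1-e^{-t_r/T})$.

*Slow inversions.* Under adiabatic following, $n(t)$ becomes the projection of the dressed-state axis on the population axis, and $d=a\,n(t)\langle nj\rangle/\bar k$ to leading order. For $n=\sin(\pi t/\ell)$, the mean of $n$ during illumination is $2/\pi$, and $\langle nj\rangle/\bar k=2/[\pi(1+\pi^2T^2/\ell^2)]$. The term $\tfrac12-F$ is then replaced by $2/[\pi^2(1+\pi^2T^2/\ell^2)]$. Applying $\partial$ at $\ell=\pi T$ gives $-1/\pi^2$.

### S3. Bound for arbitrary control (Eq. 9)

Set $k=0$ for negative times. Integrals in this section run over $\xi\in(-\infty,t]$ with $E=E(\xi,t)$. Define $\mu=\int E$ and $\nu=\int kE$. Since $\int(k+w)E=1$,

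$$\mu=T_1(1-\nu),\qquad\nu'=k(1-\nu)-w\nu,\qquad0\le\nu\le\frac{Y}{1+Y}.\tag{S3}$$

*Step 1: the return flux.* Fix $t$ and let

$$x(\xi)=k(\xi)-\nu(t)/\mu(t),\qquad h=p*p*x,\qquad z=\partial p*k.$$

The kernel $\partial p$ annihilates constants, so $z=-Th'$. Also, $x=h+2Th'+T^2h''$. Squaring gives

$$x^2=(h+T^2h'')^2+4z^2+2T\,(h^2+z^2)'.$$

We multiply by $E$ and integrate the last term by parts, using $0\le h^2+z^2\le2K^2$. With $k^2\le Kk$,

$$4\int Ez^2\le\int Ex^2+4TK^2\le K\nu-\frac{\nu^2}{\mu}+4TK^2 .$$

The Cauchy–Schwarz inequality then yields

$$\int E|z|\le\tfrac12\sqrt{\psi(\nu)+4YKT},\qquad\psi(\nu)=\nu\,[Y(1-\nu)-\nu]\le\frac{Y^2}{4}.$$

The values of $h$ lie in an interval of length $K$, so integration by parts also gives $|\int Ez|\le KT$.

*Step 2: the spin control.* Write $f-\tfrac13=(f-\tfrac12)+\tfrac16$, where $|f-\tfrac12|\le\tfrac12$ for every control. Equations 2 and S2 give

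$$|\partial\zeta|\le\tfrac14\sqrt{\psi+4YKT}+\left(Y+\tfrac16\right)KT.$$

Since $\partial s\le KT=YT/T_1$,

$$(\partial\lambda)^2\le(qk)^2\left[\frac{c^2\psi(\nu)}{16}+O\!\left(\frac{Y^2T}{T_1}\right)\right].$$

Subtracting the equation for $\nu$ from that for $v$ shows that $u\le v\le\nu+\sigma$. Hence

$$\lambda\ge qk\left[1-\frac{cY}{3(1+Y)}-O(KT)\right].$$

*Step 3: the laser waveform.* By Eq. S3,

$$k\,\psi(\nu)=\frac{\psi(\nu)\,\nu'}{1-\nu}+\frac{w\nu\,\psi(\nu)}{1-\nu}.$$

The first term is the time derivative of a bounded function and averages to zero. Writing $\nu=DY/(1+DY)$ with $0\le D\le1$, the second term equals $K(1-D)\nu^2$. Its maximum is at least a constant times $KY^2$ for bounded $Y$, so the error in Step 2 is of relative order $T/T_1$. This proves Eq. 9.

*Comparison with Eq. 7.* For $\varepsilon=0$, we have $a=Y/(2+Y)$. To leading order, the ratio of the bound to $I_{\rm sync}$ is

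$$\frac{b}{8(\partial F)^2\left[1-\frac{cY}{3(1+Y)}\right]}\ \max_D\,(1-D)\left[\frac{D(2+Y)}{1+DY}\right]^2 .$$

For $Y\to0$, the maximum is $16/27$ and the ratio is 1.66. In general, $D(2+Y)/(1+DY)$ lies between $2D$ and 1, so the maximum is at most 1. With $c=0.57$ and $b\le1.21$, the ratio is at most 4.2. Square roots give the factors quoted for the standard error.

### S4. Null condition (Eq. 10)

In the rotating-wave approximation for the $0\leftrightarrow-1$ transition, a random carrier phase averages the coherence left by each pulse to zero. It therefore suffices to follow the seven populations.

Let $A$ be their rate matrix in the dark. Its decay rates are $0$, $w$, $1/T$, $1/\tau_0$ and $1/\tau_1$, which we take to be distinct. In terms of the spectral projectors,

$$e^{A\theta}=\Pi_{\rm eq}+e^{-w\theta}\Pi_w+e^{-\theta/T}\Pi_T+\sum_{m=0,1}e^{-\theta/\tau_m}\Pi_m .$$

Let $B$ be the propagator over the movable microwave pulse of duration $t_B$, including decay during the pulse. Set $R=B-e^{At_B}$. It has two properties.

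- Microwaves change neither the ES and IS populations nor the total GS population. The range of $R$ thus consists of GS vectors of zero sum, and $e^{At}R=e^{-wt}R$.
- Microwaves leave the unpolarized GS unchanged, so $R\,\Pi_{\rm eq}=0$.

For a dark window of length $W+t_B$, the propagator is therefore

$$e^{A(W-\theta)}Be^{A\theta}=e^{A(W+t_B)}+e^{-wW}R\left[\Pi_w+e^{-\Gamma\theta}\Pi_T+\sum_m e^{-(1/\tau_m-w)\theta}\Pi_m\right],$$

where $\Gamma=1/T-w$. The last sum contains the ES terms mentioned in the main text, which we now omit.

The rest of the cycle does not depend on $\theta$, and neither does the emission during the window. A delay drawn anew in each cycle is independent of the incoming state, so the mean populations evolve with the mean propagator. The count rate thus depends on the delays only through the expectation $X$ of $e^{-\Gamma\theta}$. The two sequences have the same $X$ when

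$$re^{\Gamma\Delta}+(1-r)e^{-\Gamma\Delta}=1,\qquad\text{that is,}\qquad r=\frac1{1+e^{\Gamma\Delta}}.$$

This is Eq. 10.

The projector $\Pi_T$ has rank one. By Cramer's rule, the stationary signal of each defect is a ratio of two linear functions of $X$, and is thus monotonic or constant. The null is unique whenever the responding defects do so with the same sign.

For the statistical cost, we use the model of Eq. 1 and neglect $T/T_1$. At the null, the values of $\partial X$ for the two sequences differ by $e^{-\theta/T}(\Delta/T)\tanh(\Delta/2T)$. This equals 0.213 for $\theta=\Delta=1.5T$. Equation 6 gives $dF/dX=0.318$. Splitting the time $t$ equally between the sequences gives a variance $4S/t$ for the rate difference. Hence $\partial F$ in Eq. 7 is replaced by $0.213\times0.318/2=0.034$, and $(0.211/0.034)^2\approx40$.

### S5. Arbitrary shelving probabilities (Eq. 11)

Let $g_0$ and $g_1$ be the populations of $m_s=0$ and of $m_s=\pm1$ together. They are shelved at the rates $ky_0$ and $ky_1$.

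*All-optical bound.* Set $V=g_0+\beta s$, so that $g_1=1-V-(1-\beta)s$. With $\alpha=(1-\beta)y_0+\beta y_1$,

$$V'=-(k\alpha+w)V+k\beta y_1+\tfrac w3+s\left[k\beta(1-\beta)(y_0-y_1)+w\left(\beta-\tfrac13\right)\right].$$

The coefficient of $s$ is at most $k\alpha+w$ in magnitude. Hence $|\partial V|\le H$, where $H$ is the maximum of $|\partial s|$ over the acquisition. Furthermore,

$$(\partial s)'=\frac{s-\partial s}{T}+k\left\{(y_0-y_1)\,\partial V-[\beta y_0+(1-\beta)y_1]\,\partial s\right\}.$$

With $s\le KT$, this gives $H\le KT+2KTH$, or $H\le KT/(1-2KT)$ for $KT<1/2$. Thus $|\partial\lambda|=qk\,O(KT)$, while $\lambda\ge qk(1-KT)\tau_1/\bar\tau$. It follows that $I=O[qK(KT)^2]$ for every waveform.

*Accumulated signal.* To first order in $k$, the source terms can be evaluated at the thermal populations $1/3$. The population difference between $m_s=0$ and $-1$ then has two sources. Selective shelving contributes $k(y_1-y_0)/3$ during illumination, and the returning flux contributes $P\bar y\,(p*k)$. The summation of Section S2 gives a stationary difference

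$$\bar kT_m\left[\frac{y_1-y_0}{3}+\bar yP\,(1-2F)\right].$$

This holds for any laser duty cycle if $F$ is the fraction returning between the inversions and $2\ell$ in $T_m$ is the period.

The difference enters the count rate with the weight $q\bar kc/2P$. At this order, the total GS population and the $m_s=+1$ population do not depend on the microwaves. In the reference sequence, the difference is erased in every cycle and is smaller by a factor of order $\ell/T_m$. Subtracting the two count rates gives Eq. 11.
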